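\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}

\title[Boundedness of real mutation dynamics]{Real $c$-vectors and boundedness of real mutation dynamics of rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exchange relations of a rank $2$ cluster algebra define an area-preserving map of the positive quadrant for all real exponents $p,q>0$. Machacek and Ovenhouse proved that its orbits are unbounded when $pq\geq4$ and conjectured that they are bounded when $pq<4$. We prove this conjecture, with no arithmetic condition on $p$ and $q$. After skew-symmetrization, the return map near infinity is a rotation up to exponentially small monomials whose exponents are rescaled real $c$-vectors. We show that their sum has a definite sign at leading order outside the types $A_2$, $B_2$, $G_2$, and we deduce that there are invariant curves arbitrarily far out. As an application, in every other case with a periodic tropicalization, the map is approximately periodic with an exponentially small but nonzero error.
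\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A cluster algebra of rank $2$ \cite{FZ02} is generated by the terms of the recurrence
\begin{equation}\label{eq: x}
x_{n+1}x_{n-1}=1+x_n^{p_n},
\qquad
p_n=\begin{cases}p&\text{if $n$ is even},\\ q&\text{if $n$ is odd},\end{cases}
\end{equation}
where $p$ and $q$ are positive integers. If $pq<4$, then $(p,q)$ is $(1,1)$, $(1,2)$ or $(1,3)$ up to order, and the sequence has period $5$, $6$ or $8$, respectively. We call these pairs, in either order, the \emph{Cartan pairs}.

For positive initial values, \eqref{eq: x} makes sense for all real $p,q>0$. Two steps of it give the diffeomorphism
\begin{equation}
\mu\colon\R_{>0}^2\to\R_{>0}^2,\qquad \mu(x_0,x_1)=(x_2,x_3),
\end{equation}
which preserves the form $d\log x_0\wedge d\log x_1$. Machacek and Ovenhouse \cite{MO24} showed that the orbits of $\mu$ are unbounded when $pq\geq4$. They proposed the following real counterpart of finite type.

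\begin{conjecture}[\cite{MO24}]\label{conj: MO}
If $p,q>0$ and $pq<4$, then every orbit of $\mu$ is bounded.
\end{conjecture}

\subsection{Purpose and related works}
\emph{Our purpose is to prove Conjecture~\ref{conj: MO}.} To our knowledge, it was previously known only for the Cartan pairs. For general real exponents there is no Laurent phenomenon, and no conserved quantity is known.

\subsubsection*{Related works}
Lampe \cite{Lam18} studied \eqref{eq: x} for exponents attached to the dihedral groups, where $pq=4\cos^2\frac{\pi}{m}$, and observed that the sequences are approximately periodic. The tropicalization of $\mu$ is better understood. It has a conserved quantity and is periodic for special parameters \cite{MO24}, and it belongs to a family of piecewise linear maps studied in \cite{BBR95,LR05}. This does not settle the conjecture, since in logarithmic coordinates $\mu$ differs from its tropicalization by an error of order one, which might accumulate. Boundedness under matrix mutation of real quivers of rank $3$ is treated in \cite{CK25}. The complex dynamics of $\mu$ for integer exponents is studied in \cite{GKQR26}, where pictures resembling KAM curves are also reported.

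We obtain boundedness from Moser's twist theorem applied near infinity. This strategy is classical for nonlinear oscillators \cite{Mor76,Ort96}, and averaging over an arbitrary irrational rotation appears in \cite{Ort01b}. The splitting of a mutation into a linear map and a Hamiltonian shear comes from \cite{FG09}; see also \cite{GNR17}. The commutator of two such shears is the basic object of \cite{GPS10}.

\subsubsection*{Relation to real $c$-vectors}
We use a rescaling from the theory of real $C$-matrices of Akagi and Chen \cite{AC25}. Their skew-symmetrizing method \cite[\S3]{AC25}, which builds on \cite{FZ03,Rea14}, replaces the pair $(p,q)$ by the single real weight
\begin{equation}\label{eq: theta}
r=\sqrt{pq}=2\cos\theta,\qquad 0<\theta<\frac{\pi}{2}.
\end{equation}
The first $c$-vectors for this weight are $(\sin i\theta,\sin(i+1)\theta)/\sin\theta$, and the whole pattern is sign-coherent only if $\pi/\theta$ is an integer \cite[\S7]{AC25}; compare \cite{GN22}.

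The nonlinear map $\mu$ is not studied in \cite{AC25}, but these vectors also appear in its expansion near infinity. They are the exponents of the monomials by which a large solution deviates from a sine wave. They occur only for $i\theta<\frac{\pi}{2}$, and we pass to a new linear chart after each oscillation. The errors of order one then cancel in pairs. What remains is a competition between the $c$-vector monomials, which have a negative sign, and a commutator, which has a positive sign. The main work is to show that the same side wins in every direction of the plane (Proposition~\ref{prop: sign}).

\subsection{Main results}
We prove the conjecture in a uniform and two-sided form.

\begin{theorem}\label{thm: main}
Let $p,q>0$ and $pq<4$. For every compact set $\mathcal{K}\subset\R_{>0}^2$, the union $\bigcup_{n\in\Z}\mu^n(\mathcal{K})$ is contained in a compact subset of $\R_{>0}^2$. In particular, Conjecture~\ref{conj: MO} holds.
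\end{theorem}

Together with \cite{MO24}, this shows that all orbits are bounded if and only if $pq<4$. The proof also explains approximate periodicity. For $\mathbf{x}\in\R_{>0}^2$, let $\log\mathbf{x}\in\R^2$ be its coordinatewise logarithm.

\begin{theorem}\label{thm: periodic}
Let $p,q>0$ and $pq<4$, and suppose that $(p,q)$ is not a Cartan pair.
\\
\textup{($a$)} Let $M\geq1$ be an integer with $2\theta M\in(\pi+2\theta)\Z$. There is $C>1$ such that, whenever $\rho=|\log\mathbf{x}|\geq C$,
\begin{equation}
e^{-C\rho}\leq|\log\mu^M(\mathbf{x})-\log\mathbf{x}|\leq e^{-\rho/C}.
\end{equation}
\textup{($b$)} The map $\mu$ has infinite order.
\end{theorem}

An integer $M$ as in ($a$) exists exactly when $\theta/\pi$ is rational. For $\theta=\pi/m$, the condition says that $m+2$ divides $2M$.

\subsection{Further problems}
When $\theta/\pi$ is irrational, we construct invariant curves only at scales determined by a continued fraction, and these scales may be very sparse.

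\begin{problem}
For $pq<4$, is there always a constant $C$ with $|\log\mu^n(\mathbf{x})|\leq C(1+|\log\mathbf{x}|)$ for all $n$ and $\mathbf{x}$?
\end{problem}

In higher rank, invariant tori need not separate the phase space.

\begin{problem}
Are the positive orbits of the bipartite mutation dynamics of types $H_3$ and $H_4$ bounded?
\end{problem}

\subsection{Structure of the paper}
In Section~\ref{sec: pre}, we recall the small twist theorem and adapt it to exponentially small twists. Apart from standard analysis and the periodicity for Cartan pairs, it is the only result that we use without proof.

In Section~\ref{sec: skew}, we skew-symmetrize the recurrence and solve its tropicalization.

In Section~\ref{sec: shears}, we decompose the dynamics into maps close to the identity and compute their Hamiltonians.

In Section~\ref{sec: sign}, we determine the sign of the total Hamiltonian (Proposition~\ref{prop: sign}).

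In Section~\ref{sec: return}, we construct the return map and its normal form (Proposition~\ref{prop: normal form}).

In Section~\ref{sec: proofs}, we find invariant curves and prove the two theorems.

\section{Preliminaries}\label{sec: pre}

\subsection{Basic notations}\label{sec: notations}
\begin{itemize}
\item We put $[x]_+=\max(x,0)$. The letters $c,C,\eta$ denote positive constants which may change from line to line. We write $A\asymp B$ if $cB\leq A\leq CB$.
\item Our functions depend on a large variable $R$ and an angle, and all estimates are uniform in the angle. For a positive weight $W$, we write $u=\cO(W)$ if for each multi-index $\alpha$ there is $C$ such that $|\partial^\alpha u|\leq R^CW$ for large $R$. The same notation is used when the large variable is called $s$. The symbols $O$ and $o$ have their usual meaning.
\item A change of coordinates is \emph{tame} if each derivative of it and of its inverse grows at most polynomially. Tame changes, such as the one between linear and polar coordinates, preserve the meaning of $\cO$.
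\end{itemize}
Our weights decay exponentially, and they change by a bounded factor when the point moves by an exponentially small amount. If $D_1=\cO(W_1)$ and $D_2=\cO(W_2)$, Taylor's formula gives
\begin{equation}\label{eq: calculus}
\begin{aligned}
(\id+D_2)\circ(\id+D_1)&=\id+D_1+D_2+\cO(W_1W_2),\\
(\id+D_1)^{-1}&=\id-D_1+\cO(W_1^2),\\
(\id+D_1)^{-1}\circ(\id+D_2)\circ(\id+D_1)&=\id+D_2+\cO(W_1W_2).
\end{aligned}
\end{equation}
For the same reason, under a tame change of coordinates the displacement $D_1$ transforms as a vector field up to $\cO(W_1^2)$.

\subsection{Small twists}
By a \emph{curve} in the cylinder $\R\times\R/\Z$ we mean a non-contractible Jordan curve. A map $Q$ defined on an annulus has the \emph{intersection property} if $Q(\Gamma)\cap\Gamma\neq\emptyset$ for every curve $\Gamma$ in this annulus. A curve is \emph{invariant} if $Q(\Gamma)=\Gamma$.

\begin{theorem}[Small twist theorem, \cite{Mos62}; see \cite{Ort01a} for this form]\label{thm: Moser}
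There are an integer $k_0$ and a number $\varepsilon_0>0$ with the following property. Let $Q\colon[0,1]\times\R/\Z\to\R\times\R/\Z$ be a smooth injective map with the intersection property, of the form
\begin{equation}
Q(y,t)=\bigl(y+\gamma v(y,t),\ t+\beta+\gamma(y+u(y,t))\bigr),\qquad\beta\in\R,\quad0<\gamma<1.
\end{equation}
If the $C^{k_0}$-norms of $u$ and $v$ are less than $\varepsilon_0$, then $Q$ has an invariant curve.
\end{theorem}

The next two lemmas let us apply it without computing the twist precisely.

\begin{lemma}\label{lem: derivative}
Let $\zeta(s)=\cO(e^{-s})$ and $D>0$. If $s_0$ is large and $|\zeta(s_0)|\geq s_0^{-D}e^{-s_0}$, then $|\zeta'(s_1)|\geq\frac12s_0^{-D}e^{-s_1}$ for some $s_1\in[s_0,s_0+\sqrt{s_0}]$.
\end{lemma}
\begin{proof}
Otherwise, integration gives $|\zeta(s_0)|\leq|\zeta(s_0+\sqrt{s_0})|+\frac12s_0^{-D}e^{-s_0}$. The right hand side is less than $s_0^{-D}e^{-s_0}$ for large $s_0$.
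\end{proof}

\begin{lemma}\label{lem: twist}
Let $\alpha\in\R$ and $\omega(s)=\cO(e^{-s})$. Suppose that there is $D$ such that, for all large $X$,
\begin{equation}\label{eq: nondegenerate}
|\omega(s_0)|\geq s_0^{-D}e^{-s_0}\quad\text{for some $s_0\in[X,2X]$}.
\end{equation}
Let $X$ run through a sequence tending to infinity, and let
\begin{equation}
Q_X(s,t)=\bigl(s+v_X(s,t),\ t+\alpha+\omega(s)+u_X(s,t)\bigr)
\end{equation}
be smooth injective maps on $[X/2,3X]\times\R/\Z$ with the intersection property. Assume that, for every $C$, the derivatives of $u_X,v_X$ of orders $0,\dots,k_0$ are bounded by $X^{-C}e^{-s}$ once $X$ is large. Then $Q_X$ has an invariant curve for all large $X$ in the sequence.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem: derivative}, there is $s_1\in[X,3X-1]$ with $|\omega'(s_1)|\geq X^{-C_1}e^{-s_1}$, where $C_1$ is independent of $X$. Let $\tau=\pm X^{-C_3}$ have the sign of $\omega'(s_1)$, where $C_3>0$ is chosen below. Put
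\[
s=s_1+\tau y,\qquad\gamma=\tau\omega'(s_1)\in(0,1),\qquad\beta=\alpha+\omega(s_1).
\]
For $0\leq y\leq1$, the map takes the form in Theorem~\ref{thm: Moser} with
\[
u=\frac{\omega(s)-\omega(s_1)-\gamma y}{\gamma}+\frac{u_X}{\gamma},\qquad v=\frac{v_X}{\tau\gamma}.
\]
As a function of $y$, the first numerator has $C^{k_0}$-norm at most $\tau^2X^{C_2}e^{-s_1}$, where $C_2$ is independent of $C_3$. Take $C_3>C_1+C_2$. Then the first fraction tends to $0$ in $C^{k_0}$. The other two do so by the assumption on $u_X,v_X$.
\end{proof}

\section{Skew-symmetrization and tropical solutions}\label{sec: skew}

From now on $pq<4$, and $r,\theta$ are as in \eqref{eq: theta}. A shift of the index by one exchanges $p$ and $q$, so we assume $p\leq q$. Following the rescaling in \cite[\S3]{AC25}, put
\begin{equation}
a_n=\sqrt{p_n},\qquad w_n=a_n\log x_n,\qquad g_n(w)=a_{n+1}\log(1+e^{-a_nw}).
\end{equation}
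Then $a_0\leq a_1$ and $a_0a_1=r$. The recurrence \eqref{eq: x} becomes
\begin{equation}\label{eq: w}
w_{n+1}+w_{n-1}=g_n(-w_n)=rw_n+g_n(w_n).
\end{equation}
Let $\cW$ be the set of its solutions $w=(w_n)_{n\in\Z}$. Each pair $(w_n,w_{n+1})$ is a global coordinate system on $\cW$, and $dw_n\wedge dw_{n+1}$ is independent of $n$. The map $\mu$ corresponds to the shift $(Fw)_n=w_{n+2}$. We write $\|w\|_n=|w_n|+|w_{n+1}|$.

Let $V$ be the plane of solutions $\ell=(\ell_n)$ of $\ell_{n+1}+\ell_{n-1}=r\ell_n$. We give $V$ the Euclidean structure with polar coordinates $\xi=(R,\varphi)$ defined by
\begin{equation}
\ell_n=R\sin\chi_n,\qquad\chi_n=\varphi+n\theta.
\end{equation}
We regard $\varphi$ as a real number and call $\chi_n$ the \emph{phase} of the index $n$. Locally, we identify $\xi$ with $\ell$.

Let $\Psi$ be the continuous function of period $\pi+2\theta$ with $\Psi(\chi)=\sin\chi$ for $-\theta\leq\chi\leq\pi+\theta$.

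\begin{lemma}[cf.~\cite{BBR95,LR05,MO24}]\label{lem: tropical}
\textup{($a$)} The vector $(\Psi(\chi),\Psi(\chi+\theta))$ is never zero, and it takes every direction as $\chi$ runs through a period.
\\
\textup{($b$)} For each $D$ there is $C$ with the following property. If $w\in\cW$ and $|w_n-R\Psi(\chi_n)|\leq1$ for $n=j,j+1$, then $|w_n-R\Psi(\chi_n)|\leq C$ for $|n-j|\leq D$.
\end{lemma}
\begin{proof}
($a$) On the intervals between $0,\pi-\theta,\pi,\pi+\theta,\pi+2\theta$, the vector passes through the four quadrants in turn, from one half-axis to the next.

($b$) We have $\Psi(\chi+\theta)+\Psi(\chi-\theta)=r[\Psi(\chi)]_+$. For $0\leq\chi\leq\pi$, this is the addition formula. For $\pi\leq\chi\leq\pi+2\theta$, the left hand side is $\sin(\chi-\theta-\pi)+\sin(\chi-\theta)=0$, and $\Psi(\chi)\leq0$. Since $|g_n(-w)-r[w]_+|\leq a_1\log2$ for all real $w$, the claim follows by induction on $|n-j|$.
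\end{proof}

\section{Shears and crossings}\label{sec: shears}

\subsection{Linear charts}
By Lemma~\ref{lem: tropical}, a large solution follows a sine wave, and after each arch it restarts with the opposite sign and a delay of two steps. This suggests the following charts.

\begin{definition}
For $j,k\in\Z$, let $\lambda_j^k\colon\cW\to V$ send $w$ to the element $\ell$ with
\begin{equation}
(\ell_j,\ell_{j+1})=(-1)^k(w_{j+2k},w_{j+2k+1}).
\end{equation}
With $\sigma=(-1)^k$, define the \emph{shear} $S_j^\sigma$ and the \emph{crossing} $K_j^\sigma$ by
\begin{equation}\label{eq: S and K}
S_j^\sigma=\lambda_j^k\circ(\lambda_{j-1}^k)^{-1},\qquad K_j^\sigma=\lambda_{j+1}^{k+1}\circ(\lambda_{j-1}^k)^{-1}.
\end{equation}
\end{definition}

These are area-preserving diffeomorphisms of $V$. They depend on $k$ only through $\sigma$, and a change of $\sigma$ conjugates them by $-\id$. By \eqref{eq: w}, the shear is
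\begin{equation}\label{eq: shear}
S_j^\sigma\colon(\ell_j,\ell_{j+1})\longmapsto\bigl(\ell_j,\ \ell_{j+1}+\sigma g_j(\sigma\ell_j)\bigr).
\end{equation}
For a function $h$ on $V$, define the Hamiltonian vector field
\begin{equation}\label{eq: field}
X_h=r\left(\frac{\partial h}{\partial\ell_j}\frac{\partial}{\partial\ell_{j+1}}-\frac{\partial h}{\partial\ell_{j+1}}\frac{\partial}{\partial\ell_j}\right)
=\frac{2\cot\theta}{R}\left(\frac{\partial h}{\partial\varphi}\frac{\partial}{\partial R}-\frac{\partial h}{\partial R}\frac{\partial}{\partial\varphi}\right).
\end{equation}
The two expressions agree because $d\ell_j\wedge d\ell_{j+1}=-R\sin\theta\,dR\wedge d\varphi$ for every $j$.

\subsection{Hamiltonians}
Put
\begin{equation}
z_j=e^{-a_j|\ell_j|},\qquad h_{j,j+1}=\frac{1}{pq}\bigl((1+z_j)^{p_{j+1}}-1\bigr)\bigl((1+z_{j+1})^{p_j}-1\bigr).
\end{equation}
Each estimate below is stated on a sector where the relevant $\ell_j$ have fixed signs. It remains valid within distance $1$ of the sector if the $z_j$ are continued analytically.

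\begin{lemma}\label{lem: first order}
\textup{($a$)} On the sector $\sigma\ell_j\geq R\sin\theta$, we have $S_j^\sigma=\id+X_{-z_j/p_j}+\cO(z_j^2)$.
\\
\textup{($b$)} On the sector $\sigma\ell_j\geq0\geq\sigma\ell_{j+1}$, we have $K_j^\sigma=\id+X_{h_{j,j+1}}+\cO(z_j^2z_{j+1}^2)$. In particular, $K_j^\sigma-\id=\cO(z_jz_{j+1})$.
\end{lemma}
\begin{proof}
The claim ($a$) follows from \eqref{eq: shear} and $\log(1+z)=z+O(z^2)$.

For ($b$), we may take $\sigma=+$ and $j=0$, since we will not use $p\leq q$. Then $z_0=e^{-a_0\ell_0}$ and $z_1=e^{a_1\ell_1}$. In the coordinates $(\log z_0,\log z_1)$,
\begin{equation}\label{eq: field in z}
X_h=pq\,(z_1\partial_{z_1}h,\ -z_0\partial_{z_0}h).
\end{equation}
Let $w=(\lambda_{-1}^0)^{-1}(\ell)$, $Y_1=e^{a_1w_1}$ and $Y_2=e^{a_0w_2}$. The image $\ell'=K_0^+(\ell)$ has $\ell'_1=-w_3$ and $\ell'_0=-rw_3+w_4=g_1(w_3)-w_2$. Hence \eqref{eq: w} gives
\begin{equation}\label{eq: crossing}
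Y_1=z_1(1+z_0)^q,\quad Y_2=z_0(1+Y_1)^p,\quad z_1'=\frac{Y_1}{(1+Y_2)^q},\quad z_0'=\frac{Y_2}{(1+z_1')^p}.
\end{equation}
In other words, $K_0^+$ is a commutator of $S_0^+$ and $S_1^-$. Its displacement is
\[
\left(p\log\frac{1+Y_1}{1+z_1'},\ q\log\frac{1+z_0}{1+Y_2}\right),
\]
which is analytic in $(z_0,z_1)$ near $[0,\infty)^2$. Modulo $z_0^2$, it equals
\[
\bigl(pq\,z_0z_1(1+z_1)^{p-1},\ -qz_0((1+z_1)^p-1)\bigr),
\]
and modulo $z_1^2$, it equals
\[
\bigl(pz_1((1+z_0)^q-1),\ -pq\,z_0z_1(1+z_0)^{q-1}\bigr).
\]
By \eqref{eq: field in z}, the field $X_{h_{0,1}}$ has the same two expansions. The difference is therefore $z_0^2z_1^2$ times an analytic function, and differentiation in $\log z_0$ and $\log z_1$ preserves this form.
\end{proof}

Note that $z_jz_{j+1}$ is exponentially small on the whole sector in ($b$), although one of its factors may be of order one.

When $p=1$, the leading term of a crossing cancels against a neighbouring shear, and we need one more order.

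\begin{lemma}\label{lem: second order}
Let $p=1$, and let $j$ be even. On the sector $\sigma\ell_j\geq0\geq\sigma\ell_{j+1}$,
\begin{equation}
S_{j+2}^{-\sigma}\circ K_j^\sigma=\id+X_{h_{j,j+1}-z_{j+2}}+\cO(z_j^3z_{j+1}^2).
\end{equation}
On the sector $\sigma\ell_{j+1}\geq0\geq\sigma\ell_{j+2}$,
\begin{equation}
K_{j+1}^\sigma\circ S_j^\sigma=\id+X_{h_{j+1,j+2}-z_j}+\cO(z_{j+2}^3z_{j+1}^2).
\end{equation}
\end{lemma}
\begin{proof}
Take $\sigma=+$ and $j=0$. On the first sector, $z_2=z_0z_1$ and
\begin{equation}\label{eq: merged}
h_{0,1}-z_2=\frac{z_1}{q}\bigl((1+z_0)^q-1-qz_0\bigr)=\frac{q-1}{2}z_0^2z_1+O(z_0^3).
\end{equation}
The shear $S_2^-$ fixes $z_0z_1$ and multiplies $z_1$ by $(1+z_0z_1)^q$. Thus the error in the first formula is analytic in $(z_0,z_1)$, and it is divisible by $z_0^2z_1^2$ by the previous proof. It remains to see that it is divisible by $z_0^3$.

Put $A=1+z_0z_1(1+z_0)^{q-1}$. In \eqref{eq: crossing}, we have $1+Y_2=(1+z_0)A$ and $z_1'=z_1A^{-q}$. If $(z_0'',z_1'')$ is the image under $S_2^-\circ K_0^+$, then
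\begin{align*}
\frac{z_0''z_1''}{z_0z_1}&=\frac{z_0'z_1'}{z_0z_1}=\frac{1+z_1(1+z_0)^q}{A^q+z_1}=1-\frac{q(q-1)}{2}z_0^2z_1+O(z_0^3),\\
\frac{z_1''}{z_1}&=\left(\frac{1+z_0'z_1'}{A}\right)^q=1-q(q-1)z_0^2z_1+O(z_0^3).
\end{align*}
By \eqref{eq: field in z}, these agree with the field of \eqref{eq: merged} modulo $z_0^3$.

Both maps in the statement equal $B=\lambda_2^1\circ(\lambda_{-1}^0)^{-1}$. The time reversal $w_n\mapsto w_{4-n}$ preserves $\cW$. It gives $B=\iota\circ B^{-1}\circ\iota$, where $(\iota\ell)_n=-\ell_{2-n}$. The reflection $\iota$ reverses the area form, exchanges the two sectors, and exchanges $z_0$ with $z_2$. So the second formula follows from the first one and \eqref{eq: calculus}.
\end{proof}

\section{Sign of the Hamiltonian}\label{sec: sign}

In Sections~\ref{sec: sign}, \ref{sec: return} and \ref{sec: curves}, we assume that $(p,q)$ is not a Cartan pair.

\subsection{Statement}
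We call $\theta$ \emph{resonant} if $\theta/\pi$ is rational. In that case, we fix any integer $N\geq1$ with $N\pi\in2\theta\Z$. In the non-resonant case, we put $N=1$. We call $\varphi$ \emph{generic} if no phase $\chi_n$ belongs to $\frac{\pi}{2}\{1,2,\dots,2N+1\}$. This excludes finitely many values modulo $2\theta$.

\begin{definition}
Let $\varphi$ be generic and $1\leq k\leq N$. The $k$th \emph{crossing pair} is the pair $\{j,j+1\}$ with $\chi_j<k\pi<\chi_{j+1}$. An index $i$ outside this pair is \emph{active} for $k$ if $|\chi_i-k\pi|<\frac{\pi}{2}$. We put
\begin{equation}\label{eq: hk}
h_k=h_{j,j+1}-\sum_{\text{$i$ active}}\frac{z_i}{p_i}.
\end{equation}
\end{definition}

When $k$ is fixed, we renumber the indices by $n\mapsto n-j$ if $j$ is even, and by $n\mapsto j+1-n$ if $j$ is odd. This preserves parities and turns the crossing pair into $\{0,1\}$.

The \emph{terms} of $h_k$ are the summands in \eqref{eq: hk}, except that $h_{0,1}-z_2$ counts as one term if $p=1$ and $2$ is active. Each term is a monomial times an analytic function of $(z_0,z_1)\in[0,1]^2$. This monomial is $z_0z_1$ for $h_{0,1}$, it is $z_i$ for $-z_i/p_i$, and it is $z_0^2z_1$ for the merged term \eqref{eq: merged}. We call it the \emph{size} of the term.

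For $i=0,1$, let $d_i=d_i(\varphi)$ be the distance between the sets $\varphi+i\theta+2\theta\Z$ and $\pi\Z$. Put
\begin{equation}
f(\delta)=a_0\sin(\theta-\delta)+a_1\sin\delta.
\end{equation}
We define a sign $\varsigma$ and a function $\Lambda=\Lambda(\varphi)$ by the following table.
\begin{equation}\label{eq: table}
\begin{array}{c|c|c|c}
\text{Case}&\text{parameters}&\varsigma&\Lambda\\ \hline
\mathrm{I}&p>1&+&\min\{f(d_1),\,f(\theta-d_0)\}\\
\mathrm{II}&p<1&-&\min\{a_0\sin(\theta+d_1),\,a_1\sin(\theta+d_0)\}\\
\mathrm{III}&p=1,\ 1<q<2&+&\sin(2\theta-d_0)\\
\mathrm{IV}&p=1,\ 2<q<3&-&\sin(2\theta+d_0)\\
\mathrm{V}&p=1,\ 3<q<4&+&2\sin\theta\cos(\theta-d_0)
\end{array}
\end{equation}
Since $0\leq d_i\leq\theta$, the function $\Lambda$ is positive. It is also Lipschitz and $2\theta$-periodic. Let $\kappa$ be the value of the last column for $d_0=d_1=0$. Thus $\kappa=a_0\sin\theta$ in Cases I and II, and $\kappa=\sin2\theta$ in the others. In every case,
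\begin{equation}\label{eq: kappa}
\kappa<a_0.
\end{equation}
If $\theta$ is non-resonant, then $d_0=d_1=0$ and $\Lambda=\kappa$ for all $\varphi$.

\begin{proposition}\label{prop: sign}
There are $c,\eta>0$ such that the following hold for large $R$ and generic $\varphi$.
\\
\textup{($a$)} Every term of every $h_k$ has size at most $e^{-\Lambda R}$.
\\
\textup{($b$)} We have $\varsigma h_k\geq-e^{-(\Lambda+\eta)R}$ for every $k$.
\\
\textup{($c$)} If $\theta$ is resonant, then $\varsigma h_k\geq ce^{-\Lambda R}$ for at least one $k$. If $\theta$ is non-resonant, then $\varsigma h_1\geq ce^{-\kappa R}$ for $\varphi$ in an interval of length $1/R$.
\end{proposition}

\subsection{Monomials and real $c$-vectors}
Fix $k$ and renumber the indices as above. Let $\psi$ and $\delta$ be the distances from $k\pi$ to the phases of the indices $0$ and $1$, so that $\psi+\delta=\theta$. The corresponding distance for the index $i$ is
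\[
t_i=\delta+(i-1)\theta\quad(i\geq1),\qquad t_i=\psi-i\theta\quad(i\leq0).
\]
An index $i\neq0,1$ is active if and only if $t_i<\frac{\pi}{2}$, and $t_i\neq\frac{\pi}{2}$ by genericity. For $i=0,1$ and for active $i$, we have $z_i=\exp(-a_iR\sin t_i)$. In this section, we take this formula as the definition of $z_i$ for all $i$. The identity
\[
\sin t_{i+1}=\frac{\sin i\theta}{\sin\theta}\sin\psi+\frac{\sin(i+1)\theta}{\sin\theta}\sin\delta\qquad(i\geq0)
\]
and its mirror image show that each $z_i$ is a monomial in $z_0,z_1$. Its exponent is a real $c$-vector from \cite[\S7]{AC25}, rescaled by the $a_n$. In particular,
\begin{equation}\label{eq: c-vectors}
\begin{gathered}
z_2=z_0z_1^p,\qquad z_3=z_0^qz_1^{pq-1},\qquad z_4=z_0^{pq-1}z_1^{p(pq-2)},\\
z_{-1}=z_0^qz_1,\qquad z_{-2}=z_0^{pq-1}z_1^p.
\end{gathered}
\end{equation}
We will use the following facts.
\begin{itemize}
\item[(F1)] We have $z_0z_1=e^{-Rf(\delta)}$. The function $f$ is concave on $[0,\theta]$, so $f\geq a_0\sin\theta$ there. Hence a fixed monomial in $z_0,z_1$ with two positive exponents is $o(1)$ as $R\to\infty$.
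\item[(F2)] If $i\geq1$ and $i+2$ is active, then $z_{i+2}=o(z_i)$. If $i\leq0$ and $i-2$ is active, then $z_{i-2}=o(z_i)$. Indeed, $\sin(t+2\theta)-\sin t\geq2\sin^2\theta$ for $0\leq t\leq\frac{\pi}{2}-2\theta$.
\item[(F3)] We have $d_0\leq\psi$ and $d_1\leq\delta$. If $\theta$ is resonant, each of these is an equality for some $k$, since $N\pi\in2\theta\Z$.
\item[(F4)] We have $d_i\leq|\gamma|/2$ for every nonzero $\gamma\in\pi\Z+2\theta\Z$. Thus $d_i\leq\frac{\pi}{2}-\theta$. Also $d_i\leq|\frac{\pi}{2}-2\theta|$ if $\theta\neq\frac{\pi}{4}$, and $d_i\leq|3\theta-\pi|$ if $\theta\neq\frac{\pi}{3}$.
\end{itemize}

The signs in \eqref{eq: table} come from the functions
\begin{equation}
E_\nu(z)=(1+z)^\nu-1-z^\nu,\qquad\tilde E_\nu(z)=E_\nu(z)-\nu z-\nu z^{\nu-1}.
\end{equation}

\begin{lemma}\label{lem: E}
The following hold for $0<z\leq1$, with $c>0$ depending on $\nu$.
\\
\textup{($a$)} $E_\nu(z)\leq-cz^\nu$ if $0<\nu<1$, and $E_\nu(z)\geq cz$ if $\nu>1$.
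\\
\textup{($b$)} $\tilde E_\nu(z)\leq-cz^{\nu-1}$ if $2<\nu<3$, and $\tilde E_\nu(z)\geq cz^2$ if $\nu>3$.
\end{lemma}
\begin{proof}
The leading terms at $z=0$ are $-z^\nu$, $\nu z$, $-\nu z^{\nu-1}$ and $\binom{\nu}{2}z^2$, respectively. So it suffices to check the signs on $(0,1]$. We have $E_\nu(0)=0$, and $E_\nu'=\nu((1+z)^{\nu-1}-z^{\nu-1})$ has the sign of $\nu-1$. For $\nu>2$, we have $\tilde E_\nu(0)=\tilde E_\nu'(0)=0$ and
\[
\tilde E_\nu''(z)=\nu(\nu-1)\bigl((z+1)^{\nu-2}-z^{\nu-2}-(\nu-2)z^{\nu-3}\bigr).
\]
This has the sign of $\nu-3$, by the strict concavity or convexity of $z^{\nu-2}$.
\end{proof}

\subsection{The five cases}
\begin{proof}[Proof of Proposition~\ref{prop: sign}]
We call $b$ the \emph{rate} of a monomial $e^{-bR}$. Constant factors in ($b$) are absorbed by decreasing $\eta$.

({\bf Case I}) Here $p,q>1$. By concavity and (F3), $z_0z_1\leq e^{-\Lambda R}$. By \eqref{eq: c-vectors}, both $z_2$ and $z_{-1}$ are at most $z_0z_1$. If any other index is active, then $\theta<\frac{\pi}{4}$, that is, $pq>2$. In that case $z_3$ and $z_{-2}$ are $o(z_0z_1)$ by (F1), and the remaining active $z_i$ are $o(z_0z_1)$ by (F2). This proves ($a$) and shows that
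\[
h_k\geq h_{0,1}-\frac{z_2}{p}-\frac{z_{-1}}{q}-o(z_0z_1).
\]
If $z_0\leq z_1$, then $z_0=o(1)$, and the right hand side is $z_0E_p(z_1)/p+o(z_0z_1)$. Otherwise, it is $z_1E_q(z_0)/q+o(z_0z_1)$. By Lemma~\ref{lem: E}, we obtain $h_k\geq cz_0z_1$, which gives ($b$). For ($c$), use (F3) in the resonant case, and take $0<\delta<1/R$ in the non-resonant case.

({\bf Case II}) Here $p<1$. If $i$ is even and active, then $t_i-\theta$ is the distance from $k\pi$ to the phase of an odd index, so $t_i\geq\theta+d_1$. Similarly, $t_i\geq\theta+d_0$ if $i$ is odd and active. Hence $z_i\leq e^{-\Lambda R}$ for all active $i$. We claim that $z_0z_1\leq e^{-\Lambda R}$ and
\begin{equation}\label{eq: case II}
h_k\leq-c\sum_{\text{$i$ active}}z_i+Ce^{-(\Lambda+\eta)R}.
\end{equation}

If $2$ is active, then $z_0z_1\leq z_2$. Moreover, by Lemma~\ref{lem: E} and (F1),
\[
h_{0,1}-\frac{z_2}{p}=\frac{z_0E_p(z_1)}{p}+O(z_0^2z_1)\leq-cz_2,
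\]
and the claim follows. The symmetric argument applies if $q<1$ and $-1$ is active.

In the remaining situations, $\delta\geq\frac{\pi}{2}-\theta$, and it suffices to prove $f(\delta)\geq\Lambda+\eta$. By \eqref{eq: c-vectors},
\begin{equation}\label{eq: f identities}
f(\delta)=a_0\sin(\theta+\delta)+(1-p)a_1\sin\delta=a_1\sin(\theta+\psi)+(1-q)a_0\sin\psi.
\end{equation}
In particular, $f(\frac{\pi}{2}-\theta)>a_0\geq\Lambda$. There are three possibilities.
\begin{itemize}
\item Suppose that $q<1$. Then also $\psi\geq\frac{\pi}{2}-\theta$. At $\psi=\frac{\pi}{2}-\theta$, we have $f>a_1\geq\Lambda$ by \eqref{eq: f identities}. The bound follows from concavity.
\item Suppose that $q\geq1$ and $\theta\leq\frac{\pi}{3}$. The index $3$ gives $d_1\leq\pi-2\theta-\delta$. Thus $\theta+d_1\leq\pi-\theta-\delta\leq\frac{\pi}{2}$, and $\Lambda\leq a_0\sin(\theta+\delta)$. By \eqref{eq: f identities}, $f(\delta)\geq\Lambda+(1-p)a_1\cos\theta$.
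\item Suppose that $q\geq1$ and $\theta>\frac{\pi}{3}$. Put $\gamma=\pi-2\theta<\frac{\pi}{3}$. By (F4), $\gamma+d_1\leq\theta$. Therefore
\begin{align*}
\sin\theta\geq\sin(\gamma+d_1)&=\sin(\gamma-d_1)+2\cos\gamma\sin d_1\\
&\geq\sin(\gamma-d_1)+\sin d_1=r\sin(\theta+d_1).
\end{align*}
The first inequality is strict if $d_1=0$, and the second one is strict otherwise. Since $a_1/a_0=q/r\geq1/r$, we get
\[
f(\theta)=a_1\sin\theta>a_0\sin(\theta+d_1)\geq\Lambda.
\]
The gap is uniform for $d_1$ in the compact interval $[0,3\theta-\pi]$. The bound again follows from concavity.
\end{itemize}
This proves the claim, and hence ($a$) and ($b$).

In the resonant case, choose $k$ with $\delta=d_1$ or with $\psi=d_0$, according to which entry in \eqref{eq: table} is the minimum. By (F4), the index $i=2$, respectively $i=-1$, is active, and $z_i=e^{-\Lambda R}$. In the non-resonant case, $2$ is active and $z_2\asymp e^{-\kappa R}$ for $0<\delta<1/R$. So ($c$) follows from \eqref{eq: case II}.

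\smallskip
In the last three cases, $p=1$, and we have the following rates.
\begin{equation}
\begin{array}{c|cccc}
\text{monomial}&z_2=z_0z_1&z_{-2}=z_0^{q-1}z_1&z_{-1}=z_0^qz_1&z_0^2z_1\\ \hline
\text{rate}&\sin(2\theta-\psi)&\sin(2\theta+\psi)&r\sin(\theta+\psi)&2\sin\theta\cos(\theta-\psi)
\end{array}
\end{equation}
The rate of $z_0^2z_1$ increases with $\psi$, and so does the rate of $z_{-1}$ as long as $-1$ is active. In each case, ($c$) follows from the bounds below by taking $\psi=d_0$ if $\theta$ is resonant, and $0<\psi<1/R$ otherwise.

({\bf Case III}) Here $\frac{\pi}{4}<\theta<\frac{\pi}{3}$, so only $2$ and $-1$ can be active. Put $\psi_*=2\theta-\frac{\pi}{2}$. Then $d_0\leq\psi_*$ by (F4).

If $\psi<\psi_*$, then $2$ is not active, and $h_k\geq z_1E_q(z_0)/q\geq cz_0z_1$. All sizes are at most $z_0z_1$, whose rate increases on $[0,\psi_*]$ and equals $\Lambda$ at $\psi=d_0$.

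If $\psi>\psi_*$, the sizes are $z_0^2z_1$ and possibly $z_{-1}$. At $\psi_*$, their rates exceed that of $z_0z_1$, which is $1\geq\Lambda$. By monotonicity, these sizes are at most $e^{-(\Lambda+\eta)R}$.

({\bf Case IV}) Here $\frac{\pi}{6}<\theta<\frac{\pi}{4}$. The indices $2$ and $-1$ are active, and the only other candidates are $3$ and $-2$. If $3$ is active, the rate of $z_3$ is at least $r\sin2\theta>1\geq\Lambda$. Put $\psi_*=\frac{\pi}{2}-2\theta$. Then $d_0\leq\psi_*$ by (F4).

If $\psi<\psi_*$, then $-2$ is active, and $h_k\leq z_1\tilde E_q(z_0)/q\leq-cz_{-2}$. All sizes are at most $z_{-2}$, whose rate increases on $[0,\psi_*]$ and equals $\Lambda$ at $\psi=d_0$.

If $\psi>\psi_*$, the sizes other than $z_3$ are $z_0^2z_1$ and $z_{-1}$. At $\psi_*$, their rates exceed that of $z_{-2}$, which is $1$. So all sizes are at most $e^{-(\Lambda+\eta)R}$.

({\bf Case V}) Here $\theta<\frac{\pi}{6}$, so $2$, $-1$ and $-2$ are active. Since $q>3$, both $z_{-1}$ and $z_{-2}$ are at most $z_0^2z_1$, while $z_3$ and $z_4$ are $o(z_0^2z_1)$ by \eqref{eq: c-vectors}. By (F2), the active $z_i$ with $i\geq5$ or $i\leq-3$ are also $o(z_0^2z_1)$. Hence
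\[
h_k=\frac{z_1\tilde E_q(z_0)}{q}+o(z_0^2z_1)\geq cz_0^2z_1.
\]
All sizes are at most $z_0^2z_1$, whose rate increases with $\psi$ and equals $\Lambda$ at $\psi=d_0$.
\end{proof}

\begin{example}
The excluded pairs give a check on \eqref{eq: hk}. For $(1,1)$, exactly one of $2$ and $-1$ is active, and $h_k=z_0z_1-z_0z_1=0$. For $(1,2)$, both are active, and
\[
h_k=\Bigl(z_0z_1+\frac12z_0^2z_1\Bigr)-z_0z_1-\frac12z_0^2z_1=0.
\]
For $(1,3)$, the leading part vanishes because $\tilde E_3=0$. Along the line $p=1$, the sign $\varsigma$ changes exactly at the periodic recurrences.
\end{example}

\section{Return map}\label{sec: return}

\subsection{Construction}
We glue the charts $\lambda_j^k$ at the top of an arch, where the shears are smallest. By \eqref{eq: kappa}, we can fix $\varepsilon>0$ with
\begin{equation}\label{eq: epsilon}
3\varepsilon<\min\Bigl\{\theta,\frac{\pi}{2}-\theta\Bigr\},\qquad a_0\cos2\varepsilon>\kappa.
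\end{equation}
Let $\beta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\varepsilon]$ and to $1$ on $[\varepsilon,\infty)$. On the sector
\[
\Omega_j^k=\Bigl\{(R,\varphi)\ \Bigm|\ \varepsilon-\theta<\chi_j-k\pi-\frac{\pi}{2}<2\varepsilon\Bigr\},
\]
define, using the linear structure of $V$ and $\sigma=(-1)^k$,
\begin{equation}\label{eq: I}
I_j^k=\id+\beta\Bigl(\chi_j-k\pi-\frac{\pi}{2}\Bigr)(S_j^\sigma-\id)=\id+\cO(e^{-a_0R\cos2\varepsilon}).
\end{equation}
For fixed $k$, these sectors cover all $\varphi\in\R$, and only consecutive ones meet. On $\Omega_j^k\cap\Omega_{j+1}^k$, we have $I_j^k=\id$ and $I_{j+1}^k=S_{j+1}^\sigma$. By \eqref{eq: S and K}, the formulas
\begin{equation}
\Xi_k=(\lambda_j^k)^{-1}\circ I_j^k\quad\text{on $\Omega_j^k$}
\end{equation}
therefore define a smooth map $\Xi_k\colon[R_0,\infty)\times\R\to\cW$. Here $R_0$ is large, and we enlarge it when necessary. Put $\Xi=\Xi_0$ and $T(R,\varphi)=(R,\varphi-\pi-2\theta)$. Since $\ell_{j+2k}\circ T^k=(-1)^k\ell_j$, the definitions give
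\begin{equation}\label{eq: equivariance}
\Xi_k=\Xi\circ T^k,\qquad\Xi(R,\varphi+2\theta)=F\,\Xi(R,\varphi).
\end{equation}

Given $\xi$, choose $j$ and $j'$ such that $\xi$ lies in $\Omega_j^0\cap\Omega_{j'}^N$, at angular distance at least $\varepsilon/2$ from the boundary. In the resonant case, we take $j'=j+N\pi/\theta$. Then $j'-j$ is even, $\Omega_{j'}^N=\Omega_j^0$, and $I_{j'}^N=I_j^0$.

Put $\Pi=\lambda_{j'}^N\circ(\lambda_j^0)^{-1}$. For generic $\varphi$, the $N$ crossing pairs are disjoint and contained in $\{j+1,\dots,j'\}$, by \eqref{eq: epsilon}. By \eqref{eq: S and K}, the map $\Pi$ is thus a composite of one crossing for each crossing pair and one shear for each other index in $\{j+1,\dots,j'\}$. The point $\xi$ lies in the sector required by Lemma~\ref{lem: first order} for each of these factors. By (F1), each factor is $\id+\cO(e^{-a_0R\sin\theta})$. The same estimate follows for $\Pi$, and it extends to non-generic $\varphi$ by continuity. We may therefore define
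\begin{equation}\label{eq: P}
P=(I_{j'}^N)^{-1}\circ\Pi\circ I_j^0
\end{equation}
near $\xi$.

The point $P(\xi)$ is the unique point within distance $1$ of $\xi$ satisfying $\Xi_N(P(\xi))=\Xi(\xi)$. So $P$ is independent of the choices, smooth, and compatible with $\varphi\mapsto\varphi+2\theta$. It is an embedding, being exponentially close to the identity in $C^1$.

\begin{definition}
The \emph{return map} is $\widehat P=T^N\circ P$. We use the same symbol for the induced map on the half-cylinder $[R_0,\infty)\times\R/2\theta\Z$.
\end{definition}

By \eqref{eq: equivariance}, we have
\begin{equation}\label{eq: deck}
\Xi\circ\widehat P=\Xi.
\end{equation}
Thus $\widehat P$ sends the amplitude and phase of one arch of a solution to those of the $N$th following arch.

\begin{lemma}\label{lem: arches}
\textup{($a$)} Fix $D>0$. If $w=\Xi(R,\varphi)$ with $R$ large and $|\chi_n|\leq D$, then $\|w\|_n\asymp R$.
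\\
\textup{($b$)} If $w\in\cW$ and $\|w\|_n$ is large, then $w=\Xi(R,\varphi)$ for some $(R,\varphi)$ with $R\asymp\|w\|_n$ and $|\chi_n|\leq2\pi$.
\end{lemma}
\begin{proof}
On $\Omega_j^0$, the phases $\chi_j$ and $\chi_{j+1}$ lie in $[0,\pi]$, where $\Psi=\sin$. So ($a$) follows from \eqref{eq: I} and Lemma~\ref{lem: tropical}.

For ($b$), Lemma~\ref{lem: tropical}~($a$) gives $\xi=(R,\varphi)$ with $0\leq\chi_n<\pi+2\theta$ and $(w_n,w_{n+1})=R(\Psi(\chi_n),\Psi(\chi_{n+1}))$. Choose $j$ such that $\xi$ lies in $\Omega_j^0$ at angular distance at least $\varepsilon/2$ from the boundary. Then $|j-n|$ is bounded, so $\lambda_j^0(w)$ is at bounded distance from $\xi$ by Lemma~\ref{lem: tropical}~($b$). By \eqref{eq: I} and the contraction principle, $\lambda_j^0(w)=I_j^0(\xi')$ for some $\xi'$ at bounded distance from $\xi$. Hence $w=\Xi(\xi')$.
\end{proof}

\begin{lemma}\label{lem: intersection}
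The return map has the intersection property on the half-cylinder.
\end{lemma}
\begin{proof}
By \eqref{eq: I}, the form $\Xi^*(dw_0\wedge dw_1)$ equals $-R\sin\theta\,(1+o(1))\,dR\wedge d\varphi$, so it is an area form. It descends to the half-cylinder by \eqref{eq: equivariance}, and $\widehat P$ preserves it by \eqref{eq: deck}. Write it as $d\vartheta$. Then $\widehat P^*\vartheta-\vartheta$ is closed. Its integral over a circle $R=\mathrm{const}$ is the signed area between this circle and its image. This area tends to $0$ as $R\to\infty$, since $P-\id$ is exponentially small. Hence the integral vanishes.

By Stokes' theorem, a smooth curve and its image cannot bound an annulus, so they meet. If an arbitrary curve were disjoint from its image, the same would hold for a smooth curve in a small neighbourhood of it.
\end{proof}

\subsection{Normal form}

\begin{proposition}\label{prop: normal form}
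There are $\eta>0$ and a smooth function $H$ on the half-cylinder such that
\begin{equation}\label{eq: normal form}
P=\id+X_H+\cO(e^{-(\Lambda+\eta)R}),\qquad H=\cO(e^{-\Lambda R}),
\end{equation}
and the following hold for large $R$.
\\
\textup{($a$)} If $\theta$ is resonant, then $\varsigma H\asymp e^{-\Lambda R}$ and $-\partial_R\log|H|=\Lambda+O(1/R)$.
\\
\textup{($b$)} If $\theta$ is non-resonant, the mean $\overline H(R)$ of $H$ over $\varphi$ satisfies $\varsigma\overline H(R)\geq cR^{-1}e^{-\kappa R}$.
\end{proposition}
\begin{proof}
Call a quantity \emph{negligible} if it is $\cO(e^{-(\Lambda+\eta)R})$ for some $\eta>0$. Put $h=h_1+\dots+h_N$. On each open sector of generic angles, $h$ is smooth, and $h=\cO(e^{-\Lambda R})$ by Proposition~\ref{prop: sign}~($a$).

Step 1. We show that $\Pi-\id-X_h$ is negligible on these sectors.

In the resonant case, the sequences $z_i$ and $p_i$ have period $j'-j$. Modulo this period, each index outside the crossing pairs is active for exactly one $k$. Thus $h$ is exactly the sum of the Hamiltonians that Lemma~\ref{lem: first order} assigns to the factors of $\Pi$.

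In the non-resonant case, the shears in $\Pi$ correspond to the active indices, except for indices whose phase is within $2\varepsilon$ of $\frac{\pi}{2}$ or $\frac{3\pi}{2}$. For these, $z_i\leq e^{-a_0R\cos2\varepsilon}$, which is negligible by \eqref{eq: epsilon}.

It remains to bound the errors in Lemma~\ref{lem: first order} and in \eqref{eq: calculus}.
\begin{itemize}
\item In Cases I and II, each factor is $\id+\cO(e^{-\Lambda R})$ by Proposition~\ref{prop: sign}~($a$). The errors are $\cO(e^{-2\Lambda R})$.
\item In Cases III and IV, each factor is $\id+\cO(e^{-R\sin\theta})$. The errors are $\cO(e^{-2R\sin\theta})$, and $2\sin\theta>1\geq\Lambda$.
\item In Case V, we first combine each crossing with the shear of the renumbered index $2$. This shear is an adjacent factor of $\Pi$, since $t_2\leq2\theta<\frac{\pi}{2}-2\varepsilon$. By Lemma~\ref{lem: second order}, the error for the combined factor is $\cO(z_0^2z_1\cdot z_0z_1)$, which is negligible. Now each factor is $\id+\cO(e^{-\Lambda R})$, and the other errors are $\cO(e^{-2\Lambda R})$.
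\end{itemize}
In particular, $\Pi-\id=\cO(e^{-\Lambda R})$, and this extends to non-generic angles by continuity.

Step 2. We pass from $\Pi$ to $P$ by \eqref{eq: P}. In the non-resonant case, both $I_j^0-\id$ and $I_{j'}^N-\id$ are negligible. In the resonant case, $P$ is the conjugate of $\Pi$ by $I_j^0$, so $P-\Pi$ is negligible by the last line of \eqref{eq: calculus}. In both cases, $P-\id-X_h$ is negligible on the generic sectors.

Step 3. We replace $h$ by a smooth function. Let $u$ be the $\varphi$-component of $P-\id$. It is smooth and $\cO(e^{-\Lambda R})$ on the whole half-cylinder. Put
\[
H(R,\varphi)=\frac{\tan\theta}{2}\int_R^\infty\rho\,u(\rho,\varphi)\,d\rho.
\]
Then $H$ is smooth and $\cO(e^{-\Lambda R})$. The rays of integration stay in their sectors, so \eqref{eq: field} and Step 2 show that $H-h$ is negligible on each generic sector. This proves \eqref{eq: normal form} for generic $\varphi$, and then for all $\varphi$ by continuity.

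Step 4. The claim ($b$) and the first part of ($a$) now follow from Proposition~\ref{prop: sign}. For the second part of ($a$), fix a generic $\varphi$. Then $e^{\Lambda R}h$ is a sum of boundedly many functions $e^{-bR}G(z_0,z_1)$, where $b\geq0$ and $G$ is one of finitely many analytic functions on $[0,1]^2$. For every $b\geq0$, we have $|\partial_Re^{-bR}|\leq1/R$, and this also applies to $z_0$ and $z_1$. Hence $\partial_R(e^{\Lambda R}H)=O(1/R)$. Dividing by $e^{\Lambda R}|H|\asymp1$ gives the claim, which extends to all $\varphi$ by continuity.
\end{proof}

\section{Invariant curves and boundedness}\label{sec: proofs}

\subsection{Invariant curves}\label{sec: curves}

\begin{proposition}\label{prop: curves}
For every $R_1$, the return map has an invariant curve in the region $R>R_1$.
\end{proposition}
\begin{proof}
We bring $\widehat P$ to the form in Lemma~\ref{lem: twist}. Injectivity and the intersection property (Lemma~\ref{lem: intersection}) do not depend on the coordinates.

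({\bf Resonant case}) Here $T^N$ acts trivially on the cylinder, so $\widehat P=P$. Put $s=-\log|H|$. By Proposition~\ref{prop: normal form}, we have $s=\Lambda R+O(1)$ and $\partial_Rs\asymp1$, and all derivatives of $s$ grow at most polynomially. Hence $(s,\varphi)$ is a tame coordinate system near infinity. In these coordinates, \eqref{eq: field} reads
\[
X_H=\varsigma e^{-s}b(s,\varphi)\frac{\partial}{\partial\varphi},\qquad b=\frac{2\cot\theta}{R}\,\partial_Rs\asymp\frac1s.
\]
Put
\[
\tau(s)=\int_0^{2\theta}\frac{d\varphi}{b(s,\varphi)}\asymp s,\qquad t=\frac{1}{\tau(s)}\int_0^\varphi\frac{d\varphi'}{b(s,\varphi')}\in\R/\Z.
\]
The coordinates $(s,t)$ are tame, and $X_H=\omega(s)\,\partial/\partial t$ with $\omega(s)=\varsigma e^{-s}/\tau(s)$. By \eqref{eq: normal form} and Section~\ref{sec: notations}, for some $\eta>0$,
\[
\widehat P(s,t)=(s,\ t+\omega(s))+\cO(e^{-(1+\eta)s}).
\]
The function $\omega$ is $\cO(e^{-s})$ and satisfies \eqref{eq: nondegenerate}. So Lemma~\ref{lem: twist} applies.

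({\bf Non-resonant case}) Put $s=\kappa R$, $t=\varphi/(2\theta)$ and $\alpha=-\pi/(2\theta)$. Then $\alpha$ is irrational, and on the cylinder
\[
\widehat P(s,t)=\bigl(s+v(s,t),\ t+\alpha+u(s,t)\bigr),\qquad u,v=\cO(e^{-s}).
\]
Let $u_l(s)$ and $v_l(s)$ be the Fourier coefficients in $t$. Put $\omega=u_0$ and $\zeta(s)=\overline H(s/\kappa)$. By \eqref{eq: field} and \eqref{eq: normal form}, there is a constant $c_0\neq0$ such that
\[
v_0=\cO(e^{-(1+\eta)s}),\qquad\omega(s)=\frac{c_0}{s}\zeta'(s)+\cO(e^{-(1+\eta)s}).
\]
By Proposition~\ref{prop: normal form}~($b$) and Lemma~\ref{lem: derivative}, the function $\omega$ satisfies \eqref{eq: nondegenerate}.

We remove the dependence on $t$ at suitable scales. Let $m$ run through the denominators of the continued fraction convergents of $\alpha$. For $0<|l|<m$, the distance from $l\alpha$ to $\Z$ is at least $1/(2m)$. Put $X=(\log m)^2$, and consider $X/4\leq s\leq4X$. Define the real functions
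\[
U_1=\sum_{0<|l|<m}\frac{v_l(s)e^{2\pi\mathrm{i}lt}}{e^{2\pi\mathrm{i}l\alpha}-1},\qquad
U_2=\sum_{0<|l|<m}\frac{u_l(s)e^{2\pi\mathrm{i}lt}}{e^{2\pi\mathrm{i}l\alpha}-1}.
\]
For any $i,k$, integration by parts gives $|\partial_s^iu_l|+|\partial_s^iv_l|\leq|l|^{-k}X^Ce^{-s}$, with $C$ independent of $l\neq0$ and $m$. Therefore each derivative of $U_1,U_2$ is bounded by $mX^Ce^{-s}$. Likewise, each derivative of the tails $|l|\geq m$ of the Fourier series of $u,v$ is bounded by $m^{-1}X^Ce^{-s}$.

Since $m=e^{\sqrt X}$, the map $\Phi(s,t)=(s-U_1,t-U_2)$ is exponentially close to the identity. The difference $U_2(s,t+\alpha)-U_2(s,t)$ equals $u-\omega$ minus the tail of $u$, and similarly for $U_1$. Taylor's formula now gives
\[
\Phi\circ\widehat P\circ\Phi^{-1}(s,t)=\bigl(s+v_X,\ t+\alpha+\omega(s)+u_X\bigr)\qquad(X/2\leq s\leq3X),
\]
where the derivatives of $u_X,v_X$ of orders $0,\dots,k_0$ are bounded by
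\[
X^Ce^{-s}\bigl(m^{-1}+me^{-s}+e^{-\eta s}\bigr).
\]
The last factor decays faster than every power of $X$. So Lemma~\ref{lem: twist} applies.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For a Cartan pair, $\mu$ has finite order, and there is nothing to prove. Otherwise, Proposition~\ref{prop: curves} gives invariant curves $\Gamma_1,\Gamma_2,\dots$ of $\widehat P$ such that the minimum $\rho_i$ of $R$ on $\Gamma_i$ tends to infinity. We may assume that $\Gamma_i$ lies in $R<\rho_{i+1}$. Let $A_i$ be the compact annulus between $\Gamma_i$ and $\Gamma_{i+1}$. Since $\widehat P$ is an embedding which preserves both boundary curves, $\widehat P(A_i)=A_i$.

Suppose that $w=\Xi(\xi)$, where $\xi$ lies over $A_i$ and $i$ is large. By \eqref{eq: deck}, we have $w=\Xi(\widehat P^k(\xi))$ for all $k\in\Z$, and all these points lie over $A_i$. Each application of $\widehat P$ decreases $\varphi$ by $N(\pi+2\theta)+o(1)$, so one of these points has $|\varphi|\leq2\pi N$. By Lemma~\ref{lem: arches}~($a$),
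\begin{equation}\label{eq: stays large}
\|w\|_0\geq c\rho_i,
\end{equation}
where $c$ is independent of $i$ and $w$.

The solutions with $(x_0,x_1)\in\mathcal{K}$ satisfy $\|w\|_0\leq\rho$ for some $\rho$. Choose a large $i_0$ with $c\rho_{i_0}>\rho$. By Lemma~\ref{lem: arches}~($b$), there is $\rho'$ such that any solution with $\|w\|_n>\rho'$ for some $n$ equals $\Xi(\xi)$ for a point $\xi$ over some $A_i$ with $i\geq i_0$. By \eqref{eq: stays large}, such a solution does not start in $\mathcal{K}$. Hence $\|w\|_n\leq\rho'$ for all $n\in\Z$ and all solutions starting in $\mathcal{K}$. Since $w_n=a_n\log x_n$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: periodic}]
($a$) Write $2\theta M=N(\pi+2\theta)$. Then $N\pi\in2\theta\Z$, so we may use this $N$ in Sections~\ref{sec: sign} and \ref{sec: return}. By \eqref{eq: equivariance} and \eqref{eq: deck}, we have $F^M\circ\Xi=\Xi\circ P$.

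Let $\|w\|_0$ be large. By Lemma~\ref{lem: arches}~($b$), $w=\Xi(\xi)$ with $R\asymp\|w\|_0$ and $|\varphi|\leq2\pi$. Only finitely many charts $\lambda_j^0$ occur for these angles. They are bi-Lipschitz in $(w_0,w_1)$, because the derivatives $g_n'$ are bounded. Hence
\[
\|F^Mw-w\|_0\asymp|P(\xi)-\xi|.
\]
By Proposition~\ref{prop: normal form}, the right hand side is at most $R^Ce^{-\Lambda R}$. It is at least $ce^{-\Lambda R}$, since the angular component of $X_H$ has Euclidean length $2\cot\theta\,|\partial_RH|\asymp e^{-\Lambda R}$. As $\Lambda R\asymp\|w\|_0$, the claim follows.

($b$) Suppose that $F^M=\id$ for some $M\geq1$. Letting $R\to\infty$ in Lemma~\ref{lem: tropical}~($b$), we find that $2\theta M$ is a period of $\Psi$. The least period of $\Psi$ is $\pi+2\theta$, so ($a$) applies to this $M$. Its lower bound is a contradiction.
\end{proof}

\end{document}
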